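# LTL Model Checking of Interval, Parametric and Quantum Markov Chains Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interval Markov chain gives a range for each transition probability. Its model checking problem asks whether the probabilities can be fixed so that an LTL formula holds with a required probability. Since the work of Benedikt, Lenhardt and Worrell in 2013, this problem has been known to be PSPACE-hard and in EXPSPACE. We prove that it is PSPACE-complete.

The proof rests on a system of linear equations over the product of a process and an automaton. The same equations determine the probability at every parameter value, including values at which transitions disappear. They require neither a graph analysis of the product nor nonnegative matrices. Solving them symbolically leaves polynomials of exponential degree in only polynomially many variables, whose signs can be analysed in polynomial space.

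The result extends to polynomially parametrised chains, nondeterministic Büchi automata, PCTL\*, quantum Markov chains, and robust synthesis of controllers with bounded memory.

## 1 Introduction

The transition probabilities of a Markov model are often estimated from data or left to a designer. *Interval Markov chains* record a range for each probability [20], and *parametric Markov chains* let the probabilities be polynomials in shared unknowns. In both models the unknowns are fixed once, before the chain runs. The basic question is whether some choice, or every choice, gives a temporal property sufficiently high probability.

***From one chain to a family of chains.*** For a single Markov chain, model checking linear temporal logic (LTL) is PSPACE-complete [9, 21]. For interval chains, Benedikt, Lenhardt and Worrell [2] obtained an EXPSPACE upper bound. The gap between these bounds is still reported in 2026 [4]. We close it at the lower end.

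***The size of the product.*** An LTL formula translates into an exponentially large automaton. Assigning a real unknown to each state of its product with the chain gives a sentence with exponentially many variables. The polynomial-space procedure for the existential theory of the reals [6] then uses exponential space. We eliminate these unknowns first, so that only the parameters and the requested probabilities remain. The degrees become exponential, but real algebraic algorithms need space only polylogarithmic in the degree.

***One system of equations.*** The product equations are singular, and their rank depends on the parameters. Existing methods select the intended solution by examining strongly connected components [1, 10, 18]. We select it by two further linear conditions, valid for all parameter values. The correctness proof uses signed measures on runs, so it also covers quantum systems.

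| Section | System and requirement | Earlier upper bound | This paper |
|---|---|---|---|
| §5 | Interval chain, LTL | EXPSPACE [2] | PSPACE-complete |
| §5 | Parametric chain, PCTL\* or Büchi automaton | PSPACE for PCTL [14] | PSPACE-complete |
| §6 | Quantum chain, LTL | doubly exponential time, via [12] | PSPACE-complete, also with parameters |
| §7 | Robust bounded-memory control, LTL | | PSPACE-complete |

***Contributions.*** This paper provides:

- linear equations that determine the probability of an ω-regular property in classical and quantum systems alike (Theorem 4.2);
- a polynomial-space algorithm for polynomial constraints on such probabilities and the parameters (Theorem 4.6);
- the completeness results in the table (§§5–7).

We begin with an example in §2 and discuss related work in §8. Proofs not given in the main text are in Appendix A.

***Notation.*** The norm $\|\cdot\|$ of a vector or matrix is the sum of the absolute values of its entries. For matrices $M_a$ indexed by letters and a word $u=a_1\cdots a_k$, we put $M_u=M_{a_1}\cdots M_{a_k}$. *Exponential* means at most $2^{n^{O(1)}}$, where $n$ is the input length. A polynomial-space computation may produce exponentially long output. Input polynomials are lists of monomials with rational coefficients in binary. A *constraint* is a Boolean combination of polynomial equations and inequalities.

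## 2 Overview

### 2.1 A Coin with Unknown Bias

A process repeatedly emits $a$ with probability $x\in[0,1]$ and $b$ with probability $1-x$. The requirement is that $a$ occurs infinitely often. Its probability is $1$ for $x>0$ and $0$ for $x=0$.

Consider an automaton that guesses whether the remaining word contains infinitely many $a$'s (state $g$), a finite positive number (state $f$), or none (state $e$). All states are initial. The transitions are

$$g\overset{a}{\Longrightarrow}g,\qquad g\xrightarrow{b}g,\qquad f\xrightarrow{a,b}f,\qquad f\xrightarrow{a}e,\qquad e\overset{b}{\Longrightarrow}e,$$

where double arrows are accepting. Every word has exactly one accepting run. Let $z_q$ be the probability that this run starts in $q$. Unfolding one step gives

$$z_g=z_g,\qquad z_f=z_f+xz_e,\qquad z_e=(1-x)z_e.$$

The least nonnegative solution is zero. Even the normalisation $z_g+z_f+z_e=1$ does not determine $z_g$, because these equations ignore acceptance.

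### 2.2 Acceptance as a Linear Condition

Let $T_0$ be the one-step operator restricted to non-accepting transitions. An accepting run cannot use these transitions forever, so $T_0^kz\to0$. Hence $z=\zeta-T_0\zeta$ for some vector $\zeta$. In the example, this reads

$$z_g=x\zeta_g,\qquad z_f=-x\zeta_e,\qquad z_e=\zeta_e.$$

For $x>0$, the one-step equations give $z_e=0$, so $z_f=0$ and $z_g=1$. For $x=0$, we get $z_g=z_f=0$ and $z_e=1$. A single linear system thus gives the right answer on both sides of the discontinuity.

> When each word has exactly one accepting run, three linear conditions determine the probabilities: unfolding, acceptance and normalisation.

## 3 Systems and Requirements

### 3.1 Linear Systems

Fix a finite alphabet $A$, given explicitly. For LTL requirements, each letter carries a set of atomic propositions.

**Definition 3.1 (system).** A *system* of dimension $d$ consists of a real row vector $\alpha$, real $d\times d$ matrices $(M_a)_{a\in A}$ and a real column vector $\eta$ such that

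- (S1) $\alpha\eta=1$ and $\alpha M_u\eta\ge0$ for all $u\in A^*$;
- (S2) $\sum_aM_a\eta=\eta$;
- (S3) $K:=\sup_k\sum_{u\in A^k}\|M_u\|$ is finite.

It defines the probability measure $\mu$ on $A^\omega$ with $\mu(uA^\omega)=\alpha M_u\eta$.

The constant $K$ appears only in proofs. The algorithm does not need its value.

**Example 3.2 (Markov chain).** Let a chain have transition matrix $P$, initial distribution $\alpha$ and state labelling $l$. Put $M_a(s,t)=P(s,t)$ if $l(s)=a$, and $M_a(s,t)=0$ otherwise. Let $\eta$ be the all-ones vector. Then $\mu$ is the distribution of traces. Condition (S3) holds because the nonnegative matrices $M_u$, for $u\in A^k$, sum to $P^k$.

**Definition 3.3 (parametric system).** Let $\mathrm{Adm}(x)$ be a constraint on real parameters $x=(x_1,\dots,x_m)$. Its solutions are called *admissible*. A *parametric system* over $\mathrm{Adm}$ has polynomial entries in $\alpha$, $M_a$ and $\eta$, and satisfies (S1)–(S3) at every admissible $x$. We write $\mu_x$ for its measure at $x$.

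In all our applications, $\mathrm{Adm}$ includes explicit conditions that guarantee (S1)–(S3).

### 3.2 Classifiers

Our automata have a state set $Q$, initial states $I$, transitions in $Q\times A\times Q$, and a set of accepting transitions. A run is *accepting* if it takes accepting transitions infinitely often. We write $L_q$ for the language accepted from $q$.

**Definition 3.4 (classifier).** A *classifier* for $L\subseteq A^\omega$ is such an automaton together with a set $J\subseteq I$, satisfying the following:

1. Every infinite word has exactly one accepting run from $I$.
2. This run starts in $J$ if and only if the word belongs to $L$.
3. Every state lies on some accepting run from $I$.

**Proposition 3.5.** From an LTL formula or a nondeterministic Büchi automaton, a classifier for its language can be computed in polynomial space. It has exponential size.

The constructions adapt the LTL tableau [22] and reduced split trees [15]; see Appendix A.1.

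Let $B_a\in\{0,1\}^{Q\times Q}$ be the matrix of $a$-transitions, and let $B_a^0$ be the matrix of non-accepting $a$-transitions. Let $\iota$ be the indicator row vector of $I$. Write $I_u$ for the set of states reachable from $I$ by reading $u$.

**Lemma 3.6.** In a classifier, each word has at most one accepting run from each state. For every $u\in A^*$, the entries of $B_u$ and $\iota B_u$ lie in $\{0,1\}$, and the languages $L_q$ with $q\in I_u$ partition $A^\omega$.

## 4 Product Equations for Parameter Synthesis

### 4.1 The Product and Its Correctness

**Definition 4.1 (product equations).** Given a system and a classifier, put

$$T=\sum_{a\in A}B_a\otimes M_a,\qquad T_0=\sum_{a\in A}B^0_a\otimes M_a.$$

The unknowns are $z=(z_q)_{q\in Q}$ and $\zeta=(\zeta_q)_{q\in Q}$, with components in $\mathbb R^d$. The *product equations* are

$$z=Tz,\tag{E1}$$

$$z=\zeta-T_0\zeta,\tag{E2}$$

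$$\sum_{q\in I_u}z_q=\eta\quad\text{for all }u\in A^*.\tag{E3}$$

**Theorem 4.2 (correctness).** The product equations have a solution. All solutions have the same $z$, and

$$\mu(L)=\sum_{q\in J}\alpha z_q.$$

For uniqueness, we read the difference of two solutions as a vector-valued signed measure on runs. Equation (E2) forces this measure to live on accepting runs, and (E3) says that its image on words is zero. Accepting runs correspond bijectively to words, so the measure itself is zero. Appendix A.2 gives the proof.

The family (E3) has a short description. Put $v_u=(\iota B_u,1)$ and

$$G=\sum_{|u|\le|Q|}v_u^{\mathsf T}v_u.$$

**Lemma 4.3.** Condition (E3) is equivalent to $(G\otimes\mathrm{Id})\binom{z}{-\eta}=0$. For the classifiers of Proposition 3.5, the matrix $G$ is computable in polynomial space.

### 4.2 Eliminating the Product

For a parametric system, the product equations have polynomial coefficients. Two determinants describe the resulting probability at all parameter values.

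**Proposition 4.4 (elimination).** Given a parametric system and an LTL formula or Büchi automaton with language $L$, one can compute in polynomial space integer polynomials

$$f_0,\dots,f_N,\ g_0,\dots,g_N\in\mathbb Z[x]$$

in dense form, with the following properties.

1. The number $N$, the degrees and the coefficient bit lengths are exponential.
2. The polynomial $g_N$ is a nonzero constant.
3. If $x$ is admissible and $j$ is least with $g_j(x)\ne0$, then $\mu_x(L)=f_j(x)/g_j(x)$.

A *sign condition* of a list of polynomials is the vector of their signs at some real point. We use the following result of Renegar [19, Proposition 4.1], in the form given by Koiran and Perifel [16, Theorem 1 of the arXiv version].

**Theorem 4.5 (sign enumeration [16, 19]).** Consider $s$ integer polynomials in $v$ variables, given in dense form, with degree at most $D$ and coefficients of at most $W$ bits. They have $(sD)^{O(v)}$ sign conditions. These can be enumerated, component by component, in work space $(\log W)\,(v\log(sD))^{O(1)}$.

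Here we may assume $s,D,W\ge2$. An instance of *parameter synthesis* consists of:

- a constraint $\mathrm{Adm}(x)$;
- parametric systems over $\mathrm{Adm}$ with measures $\mu^1_x,\dots,\mu^r_x$;
- languages $L_1,\dots,L_r$, each given by an LTL formula or a nondeterministic Büchi automaton;
- a constraint $\Psi(x,p_1,\dots,p_r)$.

The question is whether some admissible $x$ satisfies $\Psi(x,\mu^1_x(L_1),\dots,\mu^r_x(L_r))$.

**Theorem 4.6 (main theorem).** Parameter synthesis is PSPACE-complete. So is the variant that asks whether every admissible $x$ satisfies $\Psi$.

*Proof.* Apply Proposition 4.4 to the $i$-th system and $L_i$, obtaining polynomials $f_{ij}$ and $g_{ij}$. List the polynomials of $\mathrm{Adm}$ and $\Psi$, together with all

$$g_{ij}(x)\qquad\text{and}\qquad g_{ij}(x)\,p_i-f_{ij}(x).$$

Call a sign condition *good* if it makes $\mathrm{Adm}$ and $\Psi$ true and satisfies

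> $(\ast)$ for each $i$, at the least $j$ with $g_{ij}\ne0$, we have $g_{ij}p_i-f_{ij}=0$.

For admissible $x$, condition $(\ast)$ holds exactly when $p_i=\mu^i_x(L_i)$ for all $i$. The instance is therefore positive if and only if a good sign condition exists.

The list has $m+r$ variables, which is polynomially many. Its length, degrees and coefficient bit lengths are exponential. Theorem 4.5 thus enumerates its sign conditions in polynomial space, provided that we recompute bits of the list when they are requested. Testing whether a sign condition is good needs only the signs of the input polynomials and counters of polynomial length.

The universal variant follows by negating $\Psi$ and complementing the answer. Both variants contain the PSPACE-hard problem of deciding whether a Markov chain satisfies an LTL formula with probability one [9, 21]. ∎

## 5 Case Study I: Interval and Parametric Markov Chains

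An *interval Markov chain* assigns to each pair of states $(s,t)$ a subinterval of $[0,1]$ with rational endpoints, each open or closed. A *refinement* is a stochastic matrix whose entries lie in these intervals. A *parametric Markov chain* has polynomial transition probabilities, possibly subject to a constraint. Its refinements are the stochastic matrices obtained from solutions of that constraint.

**Theorem 5.1.** Given an interval or parametric Markov chain, an LTL formula $\varphi$, a rational $\theta$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$, it is PSPACE-complete to decide whether some refinement satisfies $\Pr(\varphi)\bowtie\theta$. The same holds for "every refinement", and for nondeterministic Büchi automata in place of formulas.

*Proof.* An interval chain is a parametric chain with one parameter per transition. For a parametric chain, let $\mathrm{Adm}$ consist of the given constraint, nonnegativity of the entries, and the row-sum equations. Example 3.2 and Theorem 4.6 give the upper bound. Hardness holds for point intervals, with either kind of requirement [9, 21]. ∎

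Refinements need not have the same underlying graph, and their positive probabilities may be arbitrarily small.

The logic PCTL\* allows state formulas $\mathsf P_{\bowtie\theta}(\varphi)$ to occur inside LTL formulas. All occurrences are evaluated in the same refinement.

**Corollary 5.2.** It is PSPACE-complete to decide whether some refinement of an interval or parametric Markov chain satisfies a PCTL\* formula at a given state.

*Proof.* Enumerate all assignments of a set of states to each subformula $\mathsf P_{\bowtie\theta}(\varphi)$. An assignment has polynomial size. Treat the assigned sets as new atomic propositions, so that each $\varphi$ becomes an LTL formula $\varphi'$.

Use Theorem 4.6 to test whether one refinement satisfies the following for all these subformulas and all states $s$: we have $\Pr_s(\varphi')\bowtie\theta$ exactly when $s$ is in the assigned set. By induction on nesting depth, this holds exactly when the assigned sets are the true satisfaction sets in that refinement. Accept if such an assignment makes the whole formula true at the given state. Hardness follows from Theorem 5.1. ∎

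## 6 Case Study II: Quantum Markov Chains

A *quantum Markov chain* [13] has a finite set $S$ of labelled control states and a register $\mathbb C^h$. Each pair $(s,t)$ carries a map

$$\mathcal E_{st}(\rho)=\sum_iE_{sti}\,\rho\,E_{sti}^\dagger,\qquad\text{where }\sum_{t,i}E_{sti}^\dagger E_{sti}=\mathrm{Id}\text{ for each }s.$$

From an initial state $s_0$ and density matrix $\rho_0$, the path $s_0\cdots s_k$ has probability $\operatorname{tr}\bigl(\mathcal E_{s_{k-1}s_k}\circ\dots\circ\mathcal E_{s_0s_1}(\rho_0)\bigr)$.

All matrices are given explicitly, with rational real and imaginary parts. In the parametric version, the real and imaginary parts of the entries of $E_{sti}$ are polynomials, and $\mathrm{Adm}$ includes the displayed normalisation.

**Theorem 6.1.** Comparing the probability of an LTL formula or a nondeterministic Büchi automaton with a rational threshold is PSPACE-complete for quantum Markov chains. This remains true with existentially or universally quantified parameters.

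*Proof.* Take as row vectors the tuples $(\rho_s)_{s\in S}$ of Hermitian matrices, in real coordinates. Let $\alpha$ have $\rho_0$ at $s_0$ and zero elsewhere, let $\eta$ be the total trace, and put

$$(\rho M_a)_t=\sum_{s:\,l(s)=a}\mathcal E_{st}(\rho_s).$$

The entries of $M_a$ are polynomials in the parameters and can be computed in polynomial time. Positivity and preservation of trace give (S1) and (S2).

If $\rho$ is a tuple of positive semidefinite matrices, then so is each $\rho M_u$. The trace norms of the $\rho M_u$, for $u\in A^k$, therefore sum to the total trace of $\rho$. The space has a basis of such tuples, and all norms on it are equivalent. This gives (S3), so Theorem 4.6 applies.

For hardness, take $h=1$. A rational probability $a/b=ab/b^2$ is a sum of polynomially many rational squares, obtained by expanding $ab$ in binary. Every rational Markov chain can thus be written as a quantum Markov chain. ∎

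## 7 Case Study III: Robust Synthesis

Some parameters may belong to a designer and others to the environment. Split $x$ into blocks $x^{(1)},\dots,x^{(\ell)}$, and suppose that $\mathrm{Adm}$ is a conjunction of constraints $\mathrm{Adm}_i(x^{(i)})$.

**Theorem 7.1.** For every fixed $\ell$ and quantifiers $\mathsf Q_i\in\{\exists,\forall\}$, it is PSPACE-complete to decide

$$\mathsf Q_1x^{(1)}\in\mathrm{Adm}_1\ \cdots\ \mathsf Q_\ell x^{(\ell)}\in\mathrm{Adm}_\ell:\quad\Psi\bigl(x,\mu_x^1(L_1),\dots,\mu_x^r(L_r)\bigr).$$

As an application, consider a partially observable Markov decision process whose transition probabilities are fixed but known only to lie in intervals. A randomised controller with $k$ memory states chooses an action and a new memory state from its current memory and observation.

**Corollary 7.2.** With $k$ in unary, it is PSPACE-complete to decide whether some such controller satisfies a given LTL formula with probability at least $\theta$ in every refinement.

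*Proof.* The controlled process is a Markov chain of polynomial size. Its entries are bilinear in the probabilities of the controller and those of the process. Apply Theorem 7.1 with prefix $\exists\forall$. Hardness holds with one action and point intervals. ∎

## 8 Related Work

***Uncertain Markov chains.*** Polynomial-space bounds were known for PCTL on interval chains [20] and parametric chains [14], and for the logic ω-PCTL on interval chains [8]. These results do not cover the succinctness of LTL, for which [2] gives EXPSPACE. Li et al. [18] treat parametric chains through a product with a reverse-deterministic automaton. If probabilities may be chosen afresh at each step, the model becomes a Markov decision process, and LTL model checking is 2EXPTIME-complete [9].

***Unambiguous automata.*** Automata with one accepting run per word are studied by Carton and Michel [7]. Couvreur, Saheb and Sutre [10] use the related separated automata for probabilistic model checking. The closest predecessor of Theorem 4.2 is the NC algorithm of Baier et al. [1] for a Markov chain and an arbitrary unambiguous Büchi automaton. Equation (E1) is their basic linear system, and (E3) plays the role of their normalisation by cuts. Their algorithm identifies recurrent components of the product and uses Perron–Frobenius theory. We ask more of the automaton, and in return need neither components nor nonnegative matrices.

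***Quantum chains.*** Li and Feng [17] point out that graph algorithms do not suffice for ω-regular properties of quantum Markov chains. Feng et al. [12] solve the problem using deterministic parity automata, which can be doubly exponential in the size of an LTL formula.

***Algebraic tools.*** Expressing a generalised inverse through a characteristic polynomial is classical [11]. Koiran and Perifel [16] study polynomials whose coefficients are computable in polynomial space, including exponentially large determinants, and combine them with Renegar's sign enumeration. Our elimination step follows these ideas.

## 9 Conclusion and Future Work

LTL model checking remains PSPACE-complete when a Markov chain is given intervals, polynomial parameters or a quantum register. In each case, one linear system determines the probability, and its unknowns can be eliminated in polynomial space.

***Future work.*** Theorem 4.2 needs an automaton that classifies every word. We do not know whether comparable equations exist for arbitrary unambiguous Büchi automata over quantum systems. Theorem 7.1 also leaves open the exact complexity when the number of quantifier blocks is unbounded.

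## A Omitted Proofs

### A.1 Classifiers

**Proof of Proposition 3.5.** It suffices to obtain conditions 1 and 2 of Definition 3.4 with *generalised* acceptance: each of several state sets $F_1,\dots,F_e$ must be visited infinitely often. We may assume $e\ge1$ by including the set of all states.

To return to ordinary acceptance, add a counter $i$, initially $1$. When the source of a transition lies in $F_i$, mark the transition as accepting and advance the counter cyclically. The counter is determined by the run, so accepting runs are preserved bijectively. Finally, delete the states that lie on no accepting run from an initial state.

In both constructions below, states have polynomially many bits, and transitions can be checked in polynomial time. Listing the automaton and performing the reachability tests for the deletion therefore take polynomial space.

*LTL.* Write $\varphi$ using $\mathsf{true},\neg,\wedge,\mathsf X,\mathsf U$. A state is a set of subformulas consistent with the Boolean connectives. All states are initial, and $J$ consists of those containing $\varphi$. There is a transition $q\xrightarrow aq'$ exactly when:

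- an atomic subformula belongs to $q$ iff it holds in $a$;
- $\mathsf X\psi\in q$ iff $\psi\in q'$;
- $\psi\,\mathsf U\,\chi\in q$ iff $\chi\in q$, or both $\psi\in q$ and $\psi\,\mathsf U\,\chi\in q'$.

Each subformula $\psi\,\mathsf U\,\chi$ contributes the acceptance set of states that omit it or contain $\chi$.

Labelling every position with the subformulas true there gives an accepting run. Every accepting run equals this one, by induction on subformulas. Only the until case needs an argument. A true until formula is forced into the label by backward induction from a position where $\chi$ holds. A false until formula in the label would remain in all later labels while $\chi$ stays false, which violates acceptance.

*Büchi automata.* Let the automaton have states $P$, initial states $P_0$, transition function $\delta$ and accepting states $P_F$. A *slice* is a possibly empty list of disjoint nonempty subsets of $P$. The initial slice is $(P_0)$, or the empty list if $P_0=\emptyset$. To obtain the $a$-successor of $(S_1,\dots,S_k)$, form

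$$\delta(S_1,a)\cap P_F,\ \ \delta(S_1,a)\setminus P_F,\ \ \dots,\ \ \delta(S_k,a)\cap P_F,\ \ \delta(S_k,a)\setminus P_F.$$

Keep only the leftmost occurrence of each state, and delete empty sets. The sets arising from $S_i$ are its *children*. Those arising from an intersection with $P_F$ are *green*. Each word thus determines an ordered tree of width at most $|P|$.

The word is accepted iff some branch contains infinitely many green nodes [15]. We recall the proof. Every state in a child has a predecessor in the parent. By König's lemma, such a branch therefore carries a run, and this run is accepting.

Conversely, suppose the word is accepted. Call a node *live* if the remaining word is accepted from one of its states. Parents of live nodes are live. Let $b_i$ be the leftmost live node at level $i$. Take a state of $b_i$ and an accepting run from it. The next state of this run lies in a live node whose parent is not to the right of $b_i$, and hence is $b_i$. It follows that $b_{i+1}$ is also a child of $b_i$, so the $b_i$ form a branch.

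If $b_{i+1}$ is not green, it is the rightmost child of $b_i$, and so it contains that next state. Thus, if no $b_j$ with $j>i$ were green, the accepting run would stay in these nodes and avoid $P_F$. This is impossible, which proves the equivalence.

Now construct an automaton that computes the slices with their colours and guesses a set $U$ of nodes in each slice. A node must belong to $U$ exactly when it has a child in the next set $U'$. The automaton also maintains a set $O$ of nodes, initially empty. If $O\ne\emptyset$, the next set $O'$ consists of the children of nodes in $O$. Otherwise $O'$ consists of all nodes outside $U'$. Acceptance requires $O=\emptyset$ infinitely often.

In any run, nodes in $U$ have infinitely many descendants. The descendants of a node outside $U$ remain outside $U$. In an accepting run, any that survive until the next reset enter $O$ and then die out. So $U$ must be exactly the set of nodes with infinitely many descendants. This choice does give an accepting run, and it determines $O$. Hence every word has exactly one accepting run.

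The tree has at most $|P|$ infinite branches, and their nodes are exactly those in the sets $U$. The word therefore belongs to the language iff $U$ contains a green node infinitely often. Run the LTL classifier for "infinitely often green" synchronously on this sequence of bits, impose both acceptance conditions, and take $J$ from the LTL component. This gives conditions 1 and 2. ∎

**Proof of Lemma 3.6.** Every state is reachable from $I$ and accepts some word. Two accepting runs on one word from the same state would therefore extend to two accepting runs on one word from $I$. The same holds for two finite runs with equal label and final state, if they start in the same state or both start in $I$. This proves the first assertion and the bounds on the entries. Finally, the unique accepting run on $uw$ shows that $w\in L_q$ for exactly one $q\in I_u$. ∎

### A.2 Proof of Theorem 4.2

We use the following standard extension principle. Consider a finitely branching forest with finitely many roots and no leaves. Assign a vector in $\mathbb R^d$ to each node, equal to the sum of the vectors of its children. Suppose that the sum of the norms on a level is bounded independently of the level. Then there is a unique finite, countably additive, $\mathbb R^d$-valued Borel measure on infinite paths with these values on cylinders.

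Indeed, each coordinate defines a bounded linear functional on the locally constant functions. These are dense in the continuous functions on the compact path space, so the Riesz representation theorem applies. We also use that ω-regular languages are Borel.

**Existence.** By (S2) and (S3), there is a vector measure $\mathbf m$ on $A^\omega$ with $\mathbf m(uA^\omega)=M_u\eta$. Comparing values on cylinders gives, for every Borel set $X$,

$$\alpha\,\mathbf m(X)=\mu(X),\qquad\mathbf m(uX)=M_u\,\mathbf m(X).$$

Put $z_q=\mathbf m(L_q)$. By Lemma 3.6, $L_q$ is the disjoint union of the sets $aL_{q'}$ over transitions $q\xrightarrow aq'$. This gives (E1). The partitions in that lemma give (E3). Since $L$ is the disjoint union of the $L_q$ with $q\in J$, we also have $\mu(L)=\sum_{q\in J}\alpha z_q$.

Let $X_{q,k}$ be the set of words in $L_q$ whose accepting run from $q$ begins with $k$ non-accepting transitions. Decomposing by these transitions gives

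$$(T_0^kz)_q=\mathbf m(X_{q,k}).$$

The sets $X_{q,k}$ decrease to the empty set, so $T_0^kz\to0$. The subspace $V=\{v:T_0^kv\to0\}$ is invariant under $T_0$ and contains no nonzero fixed vector. Thus $\mathrm{Id}-T_0$ is injective on $V$, and hence maps $V$ onto itself. As $z\in V$, there is a vector $\zeta$ satisfying (E2).

**Uniqueness.** Let $(y,\zeta)$ be the difference of two solutions. Then

$$y=Ty,\qquad y=\zeta-T_0\zeta,\qquad\sum_{q\in I_u}y_q=0\quad\text{for all }u.$$

Fix $u_0\in A^*$. We show that $y_q=0$ for $q\in I_{u_0}$. This suffices because every state is reachable.

*Step 1: a measure on runs.* Let $\mathcal R$ be the space of all infinite runs starting in $I_{u_0}$. For a finite run $\pi$ from $I_{u_0}$ with label $u$ and last state $q$, let $[\pi]\subseteq\mathcal R$ be its cylinder, and put

$$\nu([\pi])=M_uy_q.$$

The equation $y=Ty$ makes these values additive. By Lemma 3.6, the number of finite runs with given $u$ and $q$ is $(\iota B_{u_0u})_q\in\{0,1\}$. The norms on any level therefore sum to at most $K\|y\|$. Every state has an outgoing transition, so the extension principle makes $\nu$ a vector measure on $\mathcal R$.

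*Step 2: rejecting runs carry no mass.* The $(q,q')$ block of $T_0^k$ is $\sum_{u\in A^k}B^0_u(q,q')M_u$. Its norm is at most $K$, since $0\le B^0_u(q,q')\le B_u(q,q')\le1$. Consequently,

$$\frac1k\sum_{i=0}^{k-1}T_0^iy=\frac{\zeta-T_0^k\zeta}{k}\longrightarrow0.\tag{1}$$

For $\pi$ as in Step 1, let $Y_\pi$ be the set of runs that extend $\pi$ and take no accepting transition afterwards. Continuity of $\nu$ along decreasing sets gives

$$\nu(Y_\pi)=\lim_{k\to\infty}M_u(T_0^ky)_q.$$

In particular, this limit exists. It equals the limit of the averages, which is zero by (1).

Let $Z_j$ be the set of runs with no accepting transition after the first $j$ steps. For $|\pi|\ge j$, the set $Z_j\cap[\pi]$ is either empty or $Y_\pi$. Thus the measure $X\mapsto\nu(X\cap Z_j)$ vanishes on all cylinders, and is zero. The rejecting runs form the increasing union of the $Z_j$. Hence $\nu$ vanishes on every Borel set of rejecting runs.

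*Step 3: the image on words is zero.* Let $\lambda:\mathcal R\to A^\omega$ map a run to its label. For every $u$,

$$\nu\bigl(\lambda^{-1}(uA^\omega)\bigr)=M_u\sum_{q\in I_{u_0u}}y_q=0.$$

Therefore $\nu(\lambda^{-1}(X))=0$ for every Borel set $X\subseteq A^\omega$.

*Step 4: conclusion.* Let $q\in I_{u_0}$. The languages of the states in $I_{u_0}$ are disjoint, so an accepting run in $\mathcal R$ starts in $q$ iff its label belongs to $L_q$. The sets $[q]$ and $\lambda^{-1}(L_q)$ thus differ only in rejecting runs. Steps 2 and 3 give

$$y_q=\nu([q])=\nu\bigl(\lambda^{-1}(L_q)\bigr)=0.\qquad∎$$

### A.3 Elimination

Iterated sums, products, powers with unary exponent, and determinants of integer matrices are computable by uniform circuits of polynomial size and polylogarithmic depth. They are therefore computable in polylogarithmic space [3, 5]. On exponentially long inputs that are themselves computable in polynomial space, any fixed composition of these operations takes polynomial space: each input bit is recomputed when needed.

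**Proof of Lemma 4.3.** Put $\widehat B_a=\operatorname{diag}(B_a,1)$, so that $v_{ua}=v_u\widehat B_a$. The spaces $\operatorname{span}\{v_u:|u|\le k\}$ increase strictly with $k$ until they become constant. Their dimensions start at $1$ and are at most $|Q|+1$. Thus the vectors with $|u|\le|Q|$ span all the $v_u$.

The Gram matrix $G$ has this span as its row space. Since (E3) says that $(v_u\otimes\mathrm{Id})\binom z{-\eta}=0$ for all $u$, the equivalence follows. The entries of $G$, written as one row, are

$$(v_\varepsilon\otimes v_\varepsilon)\sum_{k=0}^{|Q|}\Bigl(\sum_a\widehat B_a\otimes\widehat B_a\Bigr)^k,$$

which is computable in polynomial space. ∎

**Lemma A.1.** Let the real system $C\xi=b$ in $N$ unknowns be solvable. Suppose that a row vector $c$ satisfies $c\xi=p$ for every solution. Put $H=C^{\mathsf T}C$ and

$$g(t)=\det(t\,\mathrm{Id}+H),\qquad f(t)=\det(t\,\mathrm{Id}+H+C^{\mathsf T}bc)-g(t).$$

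Write $g_j$ and $f_j$ for the coefficients of $t^j$. Then $g_N=1$, and $f_j=p\,g_j$ for the least $j$ with $g_j\ne0$.

*Proof.* The polynomial $g$ is monic of degree $N$. Choose a solution $\xi$ orthogonal to $\ker C=\ker H$. For $t>0$, the matrix $t\,\mathrm{Id}+H$ is invertible, and the determinant formula for a rank-one update gives

$$\frac{f(t)}{g(t)}=c\,(t\,\mathrm{Id}+H)^{-1}C^{\mathsf T}b=c\,(t\,\mathrm{Id}+H)^{-1}H\xi.$$

The vector $\xi$ is a sum of eigenvectors of $H$ with positive eigenvalues. As $t\downarrow0$, the right-hand side therefore tends to $c\xi=p$. Since $g(t)/t^j\to g_j$, we get $f(t)/t^j\to p\,g_j$. Hence all lower coefficients of $f$ vanish, and $f_j=p\,g_j$. ∎

**Proof of Proposition 4.4.** Compute a classifier and its matrix $G$; neither depends on $x$. Let $\kappa$ be the product of the positive denominators occurring in the parametric system. Multiply (E1), (E2) and the equations of Lemma 4.3 by $\kappa$. This gives a system

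$$C(x)\,\xi=b(x),\qquad\xi=(z,\zeta),$$

over $\mathbb Z[x]$, with $N=2|Q|d$ unknowns and $(3|Q|+1)d$ equations. Define the row vector $c(x)$ by $c(x)\xi=\kappa\sum_{q\in J}\alpha(x)z_q$.

By Theorem 4.2, Lemma A.1 applies at every admissible $x$, with $p=\kappa\mu_x(L)$. Regard its coefficients $f_j$ and $g_j$ as polynomials in $x$. The polynomials $f_j$ and $\kappa g_j$ then have properties 2 and 3.

It remains to compute the coefficients of the two determinants. Each is the determinant of an $N\times N$ matrix over $\mathbb Z[x_1,\dots,x_m,t]$. Its entries have degree at most some $\Delta$, and the absolute values of the coefficients of each entry sum to at most some $R\ge1$. Both $\Delta$ and $\log R$ can be chosen exponential. The determinant has degree at most $N\Delta$ and coefficients of absolute value at most $(NR)^N$. Choose exponential integers $D$ and $W$ with

$$D>N\Delta,\qquad2^{W-1}>(NR)^N,$$

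and apply the Kronecker substitution

$$x_i\mapsto2^{WD^{i-1}}\quad(1\le i\le m),\qquad t\mapsto2^{WD^m}.$$

Since $m$ is polynomial, $WD^{m+1}$ is exponential. The substituted matrices $C$, $b$ and $c$ have integer entries of exponential bit length and are computable in polynomial space. The same then holds for the two integer determinants.

Distinct monomials of either determinant are sent to distinct powers of $2^W$. Add $2^{W-1}\sum_{i<D^{m+1}}2^{Wi}$ to its substituted value. Each base-$2^W$ digit of the result is the corresponding coefficient plus $2^{W-1}$. We can therefore read off all coefficients in polynomial space. The bounds on $N$, $D$ and $W$ give property 1. ∎

### A.4 Proof of Theorem 7.1

We use the parallel form of Renegar's decision procedure [19, Theorem 1.1]. Consider a prenex sentence with $k$ quantifier blocks of sizes $n_1,\dots,n_k$. Suppose its matrix is a Boolean function of the signs of $s$ integer polynomials with degree at most $D$ and $W$-bit coefficients. The sentence can be decided in parallel time

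$$(\log W)\bigl(2^k\,n_1\cdots n_k\,\log(sD)\bigr)^{O(1)},$$

plus the parallel time for evaluating the Boolean function. The procedure uses $W^{O(1)}(sD)^{2^{O(k)}n_1\cdots n_k}$ processors for arithmetic and makes $(sD)^{O(n_1+\dots+n_k)}$ parallel calls to the Boolean function.

Replace the probabilities in our sentence by variables $p_1,\dots,p_r$, quantified existentially in an innermost block and subject to condition $(\ast)$ from the proof of Theorem 4.6. This preserves truth at every admissible $x$. Move the domain restrictions into the matrix, using conjunctions for existential blocks and implications for universal blocks.

The result has at most $\ell+1$ blocks, each of polynomial size. By Proposition 4.4, the quantities $s$, $D$ and $W$ are exponential, and the sentence is computable in polynomial space. Its matrix has a uniform circuit of exponential size and polynomial depth, since each instance of $(\ast)$ is a disjunction over $j$ of conjunctions of sign tests.

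For fixed $\ell$, Renegar's procedure thus runs in polynomial parallel time on exponentially many processors. It can be simulated in polynomial space [5]. Hardness holds for systems that do not depend on the parameters, as in Theorem 4.6. ∎
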